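\documentclass[a4paper,11pt]{article}

\usepackage[american]{babel}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

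\begin{document}
\title{Large deviations for polynomials in Gaussian matrices\\ via Householder reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principles of Guionnet, Husson and Reker for the spectrum, the largest eigenvalue and the norm of a self-adjoint polynomial in independent GOE or GUE matrices. It uses no linearization, spherical integrals, concentration of measure or strong convergence.
\end{abstract}

\section{Introduction}
The typical behavior of a polynomial in large independent Gaussian matrices is described by free probability. Voiculescu \cite{Voi} identified the limit of its empirical eigenvalue measure. The strong convergence theorems of Haagerup and Thorbj{\o}rnsen \cite{HT} and of Schultz \cite{Schultz} show that there are typically no outliers. For a single Gaussian matrix, the exponential cost of an outlier was computed in \cite{BDG}. For polynomials in several matrices, the corresponding results are recent. Austin \cite{Austin} treated Haar unitary matrices within his theory of annealed almost periodic entropy. Guionnet, Husson and Reker \cite{GHR} then treated the Gaussian Orthogonal Ensemble (GOE) and the Gaussian Unitary Ensemble (GUE). They linearize the polynomial and study the least singular value of the linearization through a tilt by spherical integrals, a method that goes back to \cite{GH}. They also use strong convergence, concentration of measure, and an Ornstein--Uhlenbeck interpolation adapted from \cite{BG}.

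\medskip
In this article, we prove the main theorem of \cite{GHR} without these tools, and by a single argument for both ensembles. One change of basis turns the Gaussian matrices into operators with independent entries, which converge entrywise to a free semicircular family. These operators satisfy a large deviation principle (LDP) with an explicit rate function. The LDP passes to the spectrum because a random unit vector gives weight $t$ to a prescribed eigenvector at an exponential cost that vanishes as $t\downarrow0$. The rate function of the operators is convex, and it dominates a multiple of the squared Hilbert--Schmidt distance to the semicircular family. These two facts yield all the remaining assertions.

\medskip
Our strategy is closest to that of Austin, and its outline should be credited to him. For Haar unitaries, \cite{Austin} attaches independent Verblunsky coefficients to a fixed vector, obtains their LDP as a projective limit, realizes finite-cost representations as compact perturbations of the limiting one, and removes the vector by letting a weight $t$ tend to zero. For one Gaussian matrix, the change of basis is the tridiagonalization of Trotter \cite{Trotter} and Dumitriu and Edelman \cite{DE}, whose large deviations were studied by Gamboa, Nagel and Rouault \cite{GR,GNR}. The operators that arise for several matrices are the Jacobi families of non-commutative orthogonal polynomial theory \cite{Con,BC}. The overlap with a random vector is also a classical tool in the analysis of the power method \cite{KW}. What we add is the observation that for Gaussian tuples this scheme needs no entropy or representation theory, since the independent coefficients are the matrix entries themselves. In these coordinates, moreover, a line segment can replace the stochastic interpolation of \cite{BG,GHR}.

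\subsection{Assumptions on the Model}
Fix $k\geq1$ and $\beta\in\{1,2\}$, and put $\K_1=\R$, $\K_2=\C$. We study the $N\times N$ matrix
\[
P_N:=P(W_1,\dots,W_k)
\]
under the same hypotheses as in \cite{GHR}.

\begin{assumption}\label{assum}
The matrices $W_1,\dots,W_k$ are independent $N\times N$ GOE matrices if $\beta=1$, and GUE matrices if $\beta=2$. That is, each has density proportional to $\exp(-\frac{\beta N}{4}\operatorname{Tr}W^2)$ on the self-adjoint matrices over $\K_\beta$. The non-commutative polynomial $P$ does not depend on $N$, has coefficients in $\K_\beta$, and takes self-adjoint values on self-adjoint matrices over~$\K_\beta$.
\end{assumption}

Let $\mu_P$ be the distribution of $P(S_1,\dots,S_k)$ for free standard semicircular variables $S_1,\dots,S_k$. We write $\ell_P=\min\supp\mu_P$ and $r_P=\max\supp\mu_P$.

\subsection{Main Results}
The following is \cite[Thm.~1.2]{GHR}.

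\begin{theorem}\label{thm-main}
Suppose that Assumption~\ref{assum} holds.
\begin{itemize}
\item[(i)] There is a good rate function $\cI_P=\cI^\beta_P$ on $\R$ such that, for all closed $F\subset\R$ and all open $O\subset\R$,
\begin{align*}
\limsup_{N\to\infty}\frac1{\beta N}\ln\P(\Spec(P_N)\cap F\neq\emptyset)&\leq-\inf_F\cI_P,\\
\liminf_{N\to\infty}\frac1{\beta N}\ln\P(\Spec(P_N)\cap O\neq\emptyset)&\geq-\inf_O\cI_P.
\end{align*}
The function $\cI_P$ vanishes exactly on $\supp\mu_P$. It increases on $[r_P,\infty)$ and decreases on $(-\infty,\ell_P]$, strictly so where it is finite.
\item[(ii)] The largest eigenvalue $\lambda_1(P_N)$ satisfies an LDP with speed $\beta N$. Its rate function is good, and equals $\cI_P(x)$ for $x\geq r_P$ and $+\infty$ for $x<r_P$.
\item[(iii)] The operator norm $\|P_N\|$ satisfies an LDP with speed $\beta N$. Its rate function is good, and equals $\min\{\cI_P(x),\cI_P(-x)\}$ for $x\geq\max\{|\ell_P|,|r_P|\}$ and $+\infty$ otherwise.
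\end{itemize}
\end{theorem}

We obtain the rate function in the form
\begin{equation}\label{eq-rate}
\cI_P(x)=\inf\{\cH(J):\ J\in\cJ,\ x\in\Spec(P(J))\}.
\end{equation}
Here $\cJ$ is the set of Jacobi tuples of Section~\ref{sec-jacobi}, and $\cH$ is the function \eqref{eq-H}, which does not depend on $P$. The bounds in (i), applied to shrinking intervals, determine a lower semicontinuous function uniquely. Hence \eqref{eq-rate} is the same function as the rate function of~\cite{GHR}. A different expression for it, in terms of a linearization, is given in \cite[Thm.~2.2]{GHR}. We neither use nor rederive that expression.

\medskip
The extension to several polynomials, \cite[Cor.~1.3]{GHR}, follows from the same argument.

\begin{corollary}\label{cor-multi}
Let $P_1,\dots,P_r$ satisfy Assumption~\ref{assum}. The two bounds of Theorem~\ref{thm-main}(i) hold for closed and open subsets of $\R^r$, with $\Spec(P_N)$ replaced by $\Sigma_N:=\prod_{j=1}^r\Spec(P_j(W_1,\dots,W_k))$ and with the good rate function
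\[
\cI_{P_1,\dots,P_r}(x)=\inf\{\cH(J):\ J\in\cJ,\ x_j\in\Spec(P_j(J))\text{ for }1\leq j\leq r\}.
\]
\end{corollary}

\subsection{General Notation}
Let $e_0,e_1,\dots$ be the canonical basis of $\ell^2=\ell^2(\N_0;\C)$. We identify $\C^N$ with the span of $e_0,\dots,e_{N-1}$, so rows and columns are numbered from $0$. The entries of an operator $X$ are written $X(m,n)$. We use $\|\cdot\|$ for the norm of a vector and for the operator norm, and $\|\cdot\|_{\rm HS}\in[0,\infty]$ for the Hilbert--Schmidt norm. A rate function is good if its level sets are compact. By convention, $\inf\emptyset=+\infty$ and $\ln0=-\infty$.

\section{Preliminaries}

\subsection{Jacobi Tuples}\label{sec-jacobi}
In a $k$-tuple of matrices, we give column $n$ of the $i$-th matrix the \emph{label} $p=kn+i$. Each integer $p\geq1$ is the label of exactly one pair $(n,i)$, and $n<p$.

A \emph{Jacobi tuple} is a tuple $J=(J_1,\dots,J_k)$ of bounded self-adjoint operators on $\ell^2$, with entries in $\K_\beta$, such that for every $p=kn+i$,
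\[
a_p(J):=J_i(p,n)\geq0\qquad\text{and}\qquad J_i(m,n)=0\quad\text{for }m>p.
\]
It is determined by its \emph{coordinates} $J_i(m,n)$, $n\leq m\leq kn+i$. We give the convex set $\cJ$ of Jacobi tuples the metrizable topology of coordinatewise convergence.

Each $J_i$ maps the span of $e_0,\dots,e_n$ into the span of $e_0,\dots,e_{kn+k}$. So for a polynomial $Q$ and a finitely supported vector $v$, the vector $Q(J)v$ can be computed from finite upper left corners of $J_1,\dots,J_k$, whose size does not depend on $J$. It follows that $P(J)$ is self-adjoint, and that
\begin{equation}\label{eq-local}
J\mapsto Q(J)v\ \text{ is continuous from $\cJ$ to $\ell^2$, for finitely supported $v$.}
\end{equation}
We write $\mu_J$ for the spectral measure of $P(J)$ at $e_0$. It is supported in $\Spec(P(J))$.

Let $S\in\cJ$ be the tuple with $a_p(S)=1$ for all $p$ and all other coordinates zero. Identify $\N_0$ with the set of words in the letters $1,\dots,k$ as follows: $0$ is the empty word, and $kn+i$ is the word $iw$ if $n$ is the word $w$. Then $\ell^2$ is the full Fock space and $S_i=L_i+L_i^*$, where $L_ie_w=e_{iw}$. With the vector state at $e_0$, this is the standard model of a free semicircular family \cite[Sect.~2.6]{VDN}. Thus $\|S_i\|\leq2$ and $\mu_S=\mu_P$.

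We define the \emph{cost} of $J\in\cJ$ by
\begin{equation}\label{eq-H}
\cH(J):=\frac14\sum_{i=1}^k\|J_i-S_i\|_{\rm HS}^2+\sum_{p\geq1}\big(a_p(J)-1-\ln a_p(J)\big).
\end{equation}
Every term is non-negative and convex. Therefore
\begin{equation}\label{eq-Hprop}
\cH\text{ is convex},\qquad\cH(S)=0,\qquad\|J_i-S_i\|\leq\|J_i-S_i\|_{\rm HS}\leq2\sqrt{\cH(J)}.
\end{equation}

\begin{lemma}\label{lem-ess}
We have $\Spec(P(S))=\supp\mu_P$. If $\cH(J)<\infty$, then $\Spec(P(J))\supset\supp\mu_P$.
\end{lemma}

\begin{proof}
We use the standard commuting family $D_j=R_j+R_j^*$, where $R_je_w=e_{wj}$. From $[L_i,R_j]=0$ and $[L_i^*,R_j]=\delta_{ij}e_0e_0^*$ we get $[S_i,D_j]=0$. Hence every spectral projection $E$ of $P(S)$ commutes with $D_1,\dots,D_k$. Since $e_0$ is cyclic for this family, $Ee_0=0$ implies $E=0$. This is the first claim.

If $E\neq0$ had finite rank, then $D_1$ would have an eigenvector. But $D_1$ is a direct sum of copies of the adjacency operator of the half-line, which has none. So the whole spectrum of $P(S)$ is essential. If $\cH(J)<\infty$, each $J_i-S_i$ is compact by \eqref{eq-Hprop}, and hence so is $P(J)-P(S)$. By Weyl's theorem, $P(J)$ and $P(S)$ have the same essential spectrum.
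\end{proof}

\subsection{Householder Reduction}
We run the reduction of \cite{Trotter,DE} on all $k$ matrices together, taking the columns in the order of their labels.

\begin{lemma}\label{lem-house}
There is a random unitary $N\times N$ matrix $U$ over $\K_\beta$, with $Ue_0=e_0$, such that
\[
J^{(N)}:=(U^*W_1U\oplus0,\ \dots,\ U^*W_kU\oplus0)
\]
belongs to $\cJ$ and satisfies an LDP in $\cJ$ with speed $\beta N$ and good rate function $\cH$.
\end{lemma}

\begin{proof}
In each step $p=1,\dots,N-1$ we conjugate all the matrices by one unitary. We keep track of the entries on and below the diagonals, and claim that after step $p$:
\begin{itemize}
\item for each $q\leq p$, the column with label $q$ vanishes below row $q$, and its entry $a_q\geq0$ in row $q$ is such that $\beta Na_q^2$ has the $\chi^2$ law with $\beta(N-q)$ degrees of freedom;
\item all other entries have their original Gaussian laws, and all entries are independent.
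\end{itemize}
This holds for $p=0$. Assume it for $p-1$, and write the current matrices as
\[
\begin{pmatrix}A_i&B_i^*\\B_i&C_i\end{pmatrix},\qquad A_i\text{ of size }p\times p.
\]
The columns of $B_1,\dots,B_k$ with label less than $p$ vanish, and the others are isotropic Gaussian vectors in $\K_\beta^{N-p}$. One of them, say $y$, has label $p$. The $C_i$ are multiples of GOE or GUE matrices, since their columns have labels larger than $p$.

Choose a unitary $V$ over $\K_\beta$, as a measurable function of $y$, with $V^*y=(\|y\|,0,\dots,0)^T$. Conjugation by $\Id_p\oplus V$ replaces $(A_i,B_i,C_i)$ by $(A_i,V^*B_i,V^*C_iV)$. The zero columns of the $B_i$ stay zero, and $a_p=\|y\|$ has the required law. Conditionally on $y$ and the $A_i$, the remaining columns of the $B_i$ and the matrices $C_i$ keep their joint law, by orthogonal or unitary invariance. This proves the claim. Let $U$ be the product of the $N-1$ unitaries. Then $Ue_0=e_0$ and $J^{(N)}\in\cJ$.

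Now fix finitely many coordinates. For large $N$ they are independent, and each satisfies an LDP with speed $\beta N$ and a good rate function. This function is $x^2/4$ for a diagonal entry and $|z|^2/2$ for an off-diagonal Gaussian entry. For $a_p$, by Cram\'er's theorem for $\chi^2$ variables, it is
\[
\tfrac12(a^2-1)-\ln a=\tfrac12(a-1)^2+(a-1-\ln a).
\]
By independence, the chosen coordinates jointly satisfy an LDP with the sum of these rate functions. The Dawson--G\"artner theorem \cite[Thm.~4.6.1]{DZ} then gives an LDP on the product space of all coordinates, whose good rate function is the supremum of the finite sums. This supremum is \eqref{eq-H}. An array of finite cost is a Hilbert--Schmidt perturbation of $S$, and so lies in $\cJ$. Thus the Borel set $\cJ$ carries the laws of the $J^{(N)}$ and contains all level sets, and the LDP restricts to it \cite[Lem.~4.1.5]{DZ}.
\end{proof}

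Note that $P(J^{(N)})$ leaves $\C^N$ invariant and acts on it as $U^*P_NU$. The spectrum of $P(J)$ is not continuous in $J\in\cJ$, so the contraction principle does not apply to it. The next theorem takes its place.

\begin{theorem}\label{thm-bounds}
Let $F\subset\R$ be closed and let $O\subset\R$ be open.
\begin{itemize}
\item[(a)] For $t\in(0,1)$, the set $\cC(F,t):=\{J\in\cJ:\mu_J(F)\geq t\}$ is closed, and
\[
\limsup_{N\to\infty}\frac1{\beta N}\ln\P(\Spec(P_N)\cap F\neq\emptyset)\leq-\inf_{\cC(F,t)}\cH-\frac12\ln(1-t).
\]
\item[(b)] If $J\in\cJ$ and $\Spec(P(J))$ meets $O$, then
\[
\liminf_{N\to\infty}\frac1{\beta N}\ln\P(\Spec(P_N)\cap O\neq\emptyset)\geq-\cH(J).
\]
\item[(c)] If $\supp\mu_P$ meets $O$, then $\frac1{\beta N}\ln\P(\Spec(P_N)\cap O=\emptyset)\to-\infty$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{thm-bounds}: Upper Bound}\label{sec-UB}
We prove (a). By \eqref{eq-local}, each moment $\langle e_0,P(J)^me_0\rangle$ of $\mu_J$ is continuous in $J$. Convergence of moments to those of a compactly supported measure implies weak convergence, so $J\mapsto\mu_J$ is weakly continuous. By the portmanteau theorem, $\cC(F,t)$ is closed.

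Since $Ue_0=e_0$, we have $\mu_{J^{(N)}}(F)=\langle e_0,\mathbf 1_F(P_N)e_0\rangle$. Let $u$ be uniform on the unit sphere of $\K_\beta^N$ and independent of the matrices. By orthogonal or unitary invariance, $\mu_{J^{(N)}}(F)$ has the same law as $\langle u,\mathbf 1_F(P_N)u\rangle$. If $P_N$ has an eigenvalue in $F$, with unit eigenvector $v\in\K_\beta^N$, then this quantity is at least $|\langle u,v\rangle|^2$. Conditioning on the matrices, we obtain
\begin{equation}\label{eq-key}
\P\big(J^{(N)}\in\cC(F,t)\big)\ \geq\ \P(\Spec(P_N)\cap F\neq\emptyset)\ \P(|u_0|^2\geq t).
\end{equation}
The variable $|u_0|^2$ has density proportional to $s^{\beta/2-1}(1-s)^{\beta(N-1)/2-1}$ on $(0,1)$, with a normalizing constant of polynomial order in $N$. Hence
\begin{equation}\label{eq-beta}
\lim_{N\to\infty}\frac1{\beta N}\ln\P(|u_0|^2\geq t)=\frac12\ln(1-t).
\end{equation}
Applying the upper bound of Lemma~\ref{lem-house} to the left-hand side of \eqref{eq-key} gives (a).\qed

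\section{Proof of Theorem~\ref{thm-bounds}: Lower Bounds}\label{sec-LB}
Let $J\in\cJ$ and $x\in\Spec(P(J))\cap O$. Choose $\eps>0$ with $(x-\eps,x+\eps)\subset O$. Since $P(J)$ is bounded and self-adjoint, there is a finitely supported unit vector $v$ with $\|(P(J)-x)v\|<\eps$. By \eqref{eq-local},
\[
G_J:=\{J'\in\cJ:\ \|(P(J')-x)v\|<\eps\}
\]
is an open neighborhood of $J$. Let $N$ be so large that $v\in\C^N$. Then $J^{(N)}\in G_J$ means that $\|(P_N-x)Uv\|<\eps$, and therefore
\begin{equation}\label{eq-nbhd}
J^{(N)}\in G_J\quad\Longrightarrow\quad\Spec(P_N)\cap O\neq\emptyset.
\end{equation}
The lower bound of Lemma~\ref{lem-house} for $G_J$ gives (b).

For (c), fix $c<\infty$. By Lemma~\ref{lem-ess}, $\Spec(P(J))$ meets $O$ for every $J$ in the compact set $\{\cH\leq c\}$. Cover this set by finitely many of the $G_J$, and call their union $G$. By \eqref{eq-nbhd} and Lemma~\ref{lem-house},
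\[
\limsup_{N\to\infty}\frac1{\beta N}\ln\P(\Spec(P_N)\cap O=\emptyset)\leq\limsup_{N\to\infty}\frac1{\beta N}\ln\P(J^{(N)}\notin G)\leq-c.
\]
Letting $c\to\infty$ gives (c).\qed

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}
Define $\cI_P$ by \eqref{eq-rate}. We begin with Part (i).

\medskip
\underline{\smash{LDP for the spectrum}}: If $J\in\cC(F,t)$, then $\Spec(P(J))$ meets $F$, so $\cH(J)\geq\inf_F\cI_P$. The upper bound thus follows from Theorem~\ref{thm-bounds}(a) as $t\downarrow0$. The lower bound is Theorem~\ref{thm-bounds}(b), optimized over $J$.

\medskip
\underline{\smash{Zeros of the rate function}}: For $c>0$, choose $\Lambda_c>0$ such that
\begin{equation}\label{eq-lip}
\|P(X)-P(Y)\|\leq\Lambda_c\max_i\|X_i-Y_i\|
\end{equation}
for all tuples $X,Y$ of operators of norm at most $2+2\sqrt c$. If $\cH(J)\leq c$, then \eqref{eq-Hprop} gives $\|P(J)-P(S)\|\leq2\Lambda_c\sqrt{\cH(J)}$. Every point of $\Spec(P(J))$ lies within this distance of $\Spec(P(S))=\supp\mu_P$. Hence
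\begin{equation}\label{eq-dist}
\dist(x,\supp\mu_P)\leq2\Lambda_c\sqrt{\cI_P(x)}\qquad\text{whenever }\cI_P(x)<c.
\end{equation}
In particular, $\cI_P>0$ outside $\supp\mu_P$. The choice $J=S$ shows that $\cI_P=0$ on $\supp\mu_P$.

\medskip
\underline{\smash{Goodness}}: The level sets of $\cI_P$ are bounded by \eqref{eq-dist}. To see that they are closed, let $x$ lie in the closure of $\{\cI_P\leq c\}$. Fix $t\in(0,1)$ and put $F_\eps=[x-\eps,x+\eps]$. Comparing the lower bound for $(x-\eps,x+\eps)$ with Theorem~\ref{thm-bounds}(a) for $F_\eps$, we find
\[
\inf_{\cC(F_\eps,t)}\cH\leq c_t:=c-\tfrac12\ln(1-t).
\]
Since $\cH$ is good and $\cC(F_\eps,t)$ is closed, the sets $\cC(F_\eps,t)\cap\{\cH\leq c_t\}$ are compact and non-empty. They decrease as $\eps\downarrow0$, so they have a common point $J$. It satisfies $\mu_J(\{x\})\geq t$, whence $x\in\Spec(P(J))$ and $\cI_P(x)\leq c_t$. Letting $t\downarrow0$ gives $\cI_P(x)\leq c$.

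\medskip
\underline{\smash{Monotonicity}}: We show that
\begin{equation}\label{eq-strict}
r_P\leq x<y\ \text{ and }\ \cI_P(y)<\infty\quad\Longrightarrow\quad\cI_P(x)<\cI_P(y).
\end{equation}
Fix $c>\cI_P(y)$, and take any $J$ with $y\in\Spec(P(J))$ and $\cH(J)\leq c$. For $s\in[0,1]$, set
\[
J^s:=S+s(J-S)\in\cJ,\qquad g(s):=\max\Spec(P(J^s)).
\]
By \eqref{eq-Hprop} and \eqref{eq-lip}, we have $\cH(J^s)\leq s\cH(J)$, and $g$ is Lipschitz with constant $K=2\Lambda_c\sqrt c$. As $g(0)=r_P$ and $g(1)\geq y$, there is an $s$ with $g(s)=x$, and it satisfies $K(1-s)\geq y-x$. Thus
\[
\cI_P(x)\leq\cH(J^s)\leq\Big(1-\frac{y-x}{K}\Big)\cH(J).
\]
Taking the infimum over $J$ and recalling that $\cI_P(y)>0$ proves \eqref{eq-strict}. Since $\cI_{-P}(x)=\cI_P(-x)$, the statement on $(-\infty,\ell_P]$ follows by applying this to $-P$. Part (i) is proved.

\medskip
\underline{\smash{LDP for the largest eigenvalue}}: The function in Part (ii) is good because $\cI_P$ is good and $[r_P,\infty)$ is closed. Let $F$ be closed. If $r_P\in F$, the upper bound is trivial. Otherwise, for some $\eps>0$,
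\[
\P(\lambda_1(P_N)\in F)\leq\P(\lambda_1(P_N)\leq r_P-\eps)+\P\big(\Spec(P_N)\cap F\cap[r_P,\infty)\neq\emptyset\big).
\]
The first term is superexponentially small by Theorem~\ref{thm-bounds}(c) with $O=(r_P-\eps,\infty)$. Part (i) gives the required bound on the second.

For the lower bound, let $x\geq r_P$ with $\cI_P(x)<\infty$, and let $\eps>0$. Then
\begin{align*}
\P(|\lambda_1(P_N)-x|<\eps)\geq{}&\P\big(\Spec(P_N)\cap(x-\eps,x+\eps)\neq\emptyset\big)\\
&-\P\big(\Spec(P_N)\cap[x+\eps,\infty)\neq\emptyset\big).
\end{align*}
By Part (i), the first probability on the right is at least $e^{-\beta N(\cI_P(x)+o(1))}$. The second is negligible in comparison, because $\inf_{[x+\eps,\infty)}\cI_P=\cI_P(x+\eps)>\cI_P(x)$ by \eqref{eq-strict}. This proves Part~(ii).

\medskip
\underline{\smash{LDP for the norm}}: We have $\|P_N\|=\lambda_1(P_N^2)^{1/2}$ and $r_{P^2}=\max\{\ell_P^2,r_P^2\}$. Apply Part (ii) to $P^2$, and then the contraction principle \cite[Thm.~4.2.1]{DZ}. We obtain an LDP for $\|P_N\|$ whose good rate function is $\cI_{P^2}(x^2)$ for $x\geq\max\{|\ell_P|,|r_P|\}$ and $+\infty$ otherwise. Finally, $x^2\in\Spec(P(J)^2)$ if and only if $x$ or $-x$ belongs to $\Spec(P(J))$. So \eqref{eq-rate} gives $\cI_{P^2}(x^2)=\min\{\cI_P(x),\cI_P(-x)\}$, which is Part (iii).\qed

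\begin{remark}
Let $Q$ be any polynomial with coefficients in $\K_\beta$. Part (ii) for $Q^*Q$ and the Borel--Cantelli lemma give $\|Q(W_1,\dots,W_k)\|\to\|Q(S)\|$ almost surely. The strong convergence of \cite{HT,Schultz} for such $Q$ is thus a consequence of the proof. The same happens for Haar unitaries in \cite{Austin}.
\end{remark}

\section{Proof of Corollary~\ref{cor-multi}}
Let $\mu_J$ now be the product of the spectral measures of $P_1(J),\dots,P_r(J)$ at $e_0$. It is weakly continuous in $J$ and supported in $\prod_j\Spec(P_j(J))$. For closed $F\subset\R^r$, the set $\cC(F,t)=\{J:\mu_J(F)\geq t\}$ is therefore again closed.

We need an analog of \eqref{eq-key}. Let $N\geq r$, let $v_1,\dots,v_r\in\K_\beta^N$ be unit vectors, and let $E$ be an $r$-dimensional subspace containing them. The projection of $u$ onto $E$ is $\rho\,\omega$, where $\omega$ is uniform on the unit sphere of $E$ and independent of $\rho\geq0$. Moreover, $\P(\rho^2\geq t)\geq\P(|u_0|^2\geq t)$. Choose $\eta\in(0,1)$, depending only on $r$ and $\beta$, such that $\P(|\langle\omega,v\rangle|^2<\eta)\leq1/(2r)$ for unit vectors $v\in E$. A union bound gives
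\[
\P\big(|\langle u,v_j\rangle|^2\geq\eta t\text{ for all }j\big)\geq\tfrac12\,\P(|u_0|^2\geq t).
\]
If $x\in\Sigma_N\cap F$, take for $v_j$ a unit eigenvector of $P_j(W_1,\dots,W_k)$ with eigenvalue $x_j$. The product of the spectral measures at $u$ then gives $x$ mass at least $\prod_j|\langle u,v_j\rangle|^2$. By invariance, as in Section~\ref{sec-UB},
\[
\P\big(J^{(N)}\in\cC(F,(\eta t)^r)\big)\geq\tfrac12\,\P(\Sigma_N\cap F\neq\emptyset)\,\P(|u_0|^2\geq t).
\]
By Lemma~\ref{lem-house} and \eqref{eq-beta}, Theorem~\ref{thm-bounds}(a) holds for $\Sigma_N$ with $\cC(F,(\eta t)^r)$ in place of $\cC(F,t)$. Letting $t\downarrow0$ gives the upper bound.

For the lower bound, let $x\in O$ and let $J$ satisfy $x_j\in\Spec(P_j(J))$ for all $j$. Choose $\eps>0$ with $\prod_j(x_j-\eps,x_j+\eps)\subset O$. Section~\ref{sec-LB} provides a neighborhood of $J$ for each pair $(P_j,x_j)$, and we apply Lemma~\ref{lem-house} to the intersection of these $r$ neighborhoods.

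The level sets of $\cI_{P_1,\dots,P_r}$ are bounded because $\cI_{P_1,\dots,P_r}(x)\geq\max_j\cI_{P_j}(x_j)$. They are closed by the goodness argument of Section~\ref{sec-main}, applied to the sets $\cC(F_\eps,(\eta t)^r)$ with $F_\eps=\prod_j[x_j-\eps,x_j+\eps]$.\qed

\end{document}
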